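\documentclass[times,sort&compress,3p]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{dfn}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\Anti}{\mathcal{A}}
\newcommand{\dep}{\mathfrak{D}}
\newcommand{\Sdp}{\mathbb{S}^d_{\ge}}
\newcommand{\SG}{S^{\mathrm{G}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\begin{frontmatter}

\title{Maximal dependence between random vectors in Wasserstein distance}
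\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Wasserstein dependence coefficients of Mordant and Segers are normalised by a supremum over all couplings of two multivariate margins. For Gaussian margins, they computed the supremum over Gaussian couplings and asked whether other couplings can exceed it. We first prove that the squared 2-Wasserstein distance from an arbitrary distribution to a centred Gaussian one is convex in the covariance matrix of the latter, and strictly so unless the distribution lives on a hyperplane. This yields a Pythagorean inequality for the maximal covariance with a standard Gaussian vector. For any number of margins that agree up to similarity, in any dimension and assuming only finite second moments, it identifies all couplings farthest from the standard Gaussian distribution. This was known for univariate margins only. We then answer the question of Mordant and Segers. If the two marginal covariance matrices have proportional spectra, their Gaussian couplings are the only maximisers among all couplings. In general, Gaussian couplings are not optimal: for margins of dimensions $p$ and $q$, the largest possible ratio of the two suprema is $\max(p,q)$, in the sense of a least upper bound.
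\end{abstract}

\begin{keyword}
Bochner formula \sep Bures--Wasserstein distance \sep Convex order \sep Extremal coupling \sep Maximal covariance
\end{keyword}

\end{frontmatter}

\section{Introduction}

A dependence coefficient is hard to interpret unless one knows which distributions give it its largest value. For Pearson's correlation, the Cauchy--Schwarz inequality provides the answer. For coefficients that measure a transport distance to independence \cite{MoriSzekely,MS,Nies}, the question is more delicate, since a convex functional has to be maximised over all couplings of the margins.

Mordant and Segers \cite{MS} introduced two such coefficients for random vectors of dimensions $p$ and $q$. The first one rests on the 2-Wasserstein distance from the joint law to the standard Gaussian distribution, the second one on the distance to the product of the margins. For Gaussian margins, their eigenvalue majorisation theorem shows that, among \emph{Gaussian} couplings, both distances are largest when the principal components of the two vectors are perfectly correlated \cite[Theorem~3.6 and Proposition~3.9]{MS}. They left open whether this remains true among all couplings. De Keyser and Gijbels \cite{DKG} extended the majorisation theorem to several vectors, still within the Gaussian family, and Catalano and Lavenant \cite[Remark~3]{CL} drew attention to the difficulty of the unrestricted problem.

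Recently, two cases with univariate margins were solved. Schrott \cite{Schrott} determined the couplings of any number of copies of a law on $\R$ that are farthest from the standard Gaussian distribution. He applies the Gaussian isoperimetric inequality to each coordinate of the Brenier map, an argument which relies on the margins being scalar. Ansari \cite{Ansari} proved that the two Fr\'echet--Hoeffding bounds are the bivariate copulas farthest from independence. We are not aware of an earlier solution for multivariate margins.

In this paper, we treat margins of arbitrary dimensions. Instead of varying the coupling, we vary the Gaussian reference distribution. We show that for every $\pi$ with finite second moments, the map
\[
 C \mapsto W_2^2\bigl(\pi,\N_d(0,C)\bigr)
\]
is convex, and we find the cases of equality (Theorem~\ref{thm:concave}). For Gaussian $\pi$, the convexity is a familiar property of the Bures--Wasserstein distance. Writing $w(V)$ for the largest value of $\E\ip{V}{G}$ over all standard Gaussian vectors $G$, we deduce that
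\[
 w(X_1,\ldots,X_k)^2 \ge w(X_1)^2+\cdots+w(X_k)^2
\]
for arbitrarily dependent square-integrable random vectors. If none of them is constant, equality holds exactly when they are images of one another under similarities (Theorem~\ref{thm:pyth}). The result of \cite{Schrott} is the case of identically distributed scalar variables.

For Gaussian margins, the inequality shows that the maximisers of \cite{MS} are maximal among all couplings whenever the two spectra are proportional. Without a condition on the spectra, the statement is false as soon as $\max(p,q)\ge2$. Non-Gaussian couplings can raise the supremum by at most the factor $\max(p,q)$, and this factor is sharp (Theorem~\ref{thm:Gauss}).

The convexity is proved through a Bochner formula for antisymmetric matrix fields, weighted by the Hessian of the Brenier potential. We pass from this formula to an inequality by H\"ormander's $L^2$ method \cite{Hormander}. For discrete $\pi$, the inequality is akin to the stability of flat partitions of Gaussian space, studied by Milman and Neeman \cite{MN} and by Milman and Xu \cite{MX}. We do not use their results, nor the isoperimetric inequality.

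Section~\ref{sec:dep} recalls the coefficients and expresses them through maximal covariances. Section~\ref{sec:concave} establishes the convexity theorem. The consequences for maximal dependence, together with examples, are the subject of Section~\ref{sec:max}. Section~\ref{sec:disc} states what remains open.

\section{Wasserstein dependence coefficients}
\label{sec:dep}

Let $\Prob_2(\R^d)$ be the set of Borel probability measures on $\R^d$ with finite second moments, and let $\Gamma(\mu,\nu)$ be the set of couplings of $\mu$ and $\nu$. We write $W_2$ for the 2-Wasserstein distance, $\gamma_d=\N_d(0,I_d)$, and $\Sdp$ for the set of positive semi-definite $d\times d$ matrices. The Euclidean norm is $|\cdot|$, and $\norm{V}_2=(\E|V|^2)^{1/2}$. For the facts on optimal transport used below (gluing, duality, Brenier's theorem and monotonicity of optimal couplings), see \cite{Villani}.

Let $d=p+q$, and let $\mu\in\Prob_2(\R^p)$ and $\nu\in\Prob_2(\R^q)$ be non-degenerate, that is, not point masses. For $\pi\in\Gamma(\mu,\nu)$, put
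\[
 T_1(\pi)=W_2^2(\pi,\gamma_d)-W_2^2(\mu,\gamma_p)-W_2^2(\nu,\gamma_q),
 \qquad
 T_2(\pi)=W_2^2(\pi,\mu\otimes\nu).
\]
The coefficients of \cite[Section~2]{MS} are
\[
 \tilde\dep_r(\pi)=\frac{T_r(\pi)}{S_r},
 \qquad
 S_r=\sup_{\tilde\pi\in\Gamma(\mu,\nu)}T_r(\tilde\pi),
 \qquad r\in\{1,2\}.
\]
It is shown there that the suprema are positive and attained.

\begin{dfn}[Maximal covariance]
For a random vector $V$ with law $\pi\in\Prob_2(\R^d)$ and for $C\in\Sdp$, let
\[
 M_V(C)=\sup \E\ip{V}{G},\qquad w(V)=M_V(I_d),
\]
the supremum being over all couplings of $\pi$ with $G\sim\N_d(0,C)$. Let $L_V$ be the linear span of the differences $v-v'$ of points in the support of $\pi$. We also write $M_\pi$, $w(\pi)$ and $L_\pi$.
\end{dfn}

The quantity $w$ is Fernique's functional from the theory of Gaussian processes; see \cite{Liu} for bounds on it up to universal constants. Expanding the squares gives
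\begin{equation}
\label{eq:WM}
 W_2^2\bigl(\pi,\N_d(0,C)\bigr)=\E|V|^2+\tr C-2M_\pi(C),
 \qquad
 T_1(\pi)=2\bigl(w(\mu)+w(\nu)-w(\pi)\bigr).
\end{equation}

\begin{lem}
\label{lem:basic}
For square-integrable random vectors $V,V'$ in $\R^d$, the following properties hold.
\begin{enumerate}[(i)]
\item $M_{AV}(C)=M_V(A^\top CA)$ for every matrix $A$ with $d$ columns and every positive semi-definite $C$ of matching size.
\item $M_V$ is unchanged by translations of $V$, and $M_V(tC)=t^{1/2}M_V(C)$ for $t\ge0$. The value $M_V(C)$ depends on $C$ only through the restriction of $x\mapsto x^\top Cx$ to $L_V$.
\item $|M_V(C)-M_{V'}(C)|\le(\tr C)^{1/2}\norm{V-V'}_2$, and $M_V$ is continuous on $\Sdp$.
\item $w(V)>0$ unless $V$ is constant, and $w(\N_d(0,\Sigma))=\tr(\Sigma^{1/2})$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(i) By gluing, both sides equal the supremum of $\E\ip{AV}{G}$ over the couplings of $V$ with $G\sim\N(0,C)$.

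(ii) The first two claims are immediate. For the third one, apply (i) to $V-\E V$ and the orthogonal projection onto $L_V$.

(iii) Use gluing and the Cauchy--Schwarz inequality. Continuity follows since $M_V(C)=w(C^{1/2}V)$.

(iv) Couple a non-constant coordinate of $V$ comonotonically with the same coordinate of $G$, and take the other coordinates of $G$ independent of $V$. The second claim holds because $z\mapsto\Sigma^{1/2}z$ is the gradient of a convex function.
\end{proof}

\section{Concavity in the covariance matrix}
\label{sec:concave}

By \eqref{eq:WM}, the convexity announced in the introduction is the concavity of $M_\pi$. In Section~\ref{sec:second}, we bound the second derivative of $M_\pi$ for discrete $\pi$. The general case follows by approximation in Section~\ref{sec:main}. Three supporting lemmas are collected in Section~\ref{sec:lemmas}.

\subsection{The second variation}
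\label{sec:second}

We work on $\R^n$, with $G\sim\gamma=\gamma_n$, and denote the density of $\gamma$ by $\varrho$. The adjoint of $\partial_k$ in $L^2(\gamma)$ is $\partial_k^*=z_k-\partial_k$. These adjoints commute with one another, while $\partial_k\partial_l^*-\partial_l^*\partial_k$ is the identity if $k=l$ and zero otherwise. For a vector field $u$ and a matrix field $K$, put
\[
 \delta u=\sum_i\partial_i^*u_i,\qquad (\delta K)_i=\sum_k\partial_k^*K_{ik}.
\]
Let $\Anti$ be the set of smooth, compactly supported fields of antisymmetric matrices. Fix a symmetric matrix $B$, and write
\[
 Q_B(z)=z^\top Bz-\tr B,\qquad e_\theta(z)=\exp\ip{\theta}{z}.
\]
Then $\delta B=Bz$ and $\delta(Bz)=Q_B$. The operator $\delta\delta$ annihilates antisymmetric fields, so that
\begin{equation}
\label{eq:deltadelta}
 \delta\delta\bigl(e_\theta\,(B+\psi)\bigr)=e_\theta\,Q_B(\,\cdot-\theta),
 \qquad \psi\in\Anti,\ \theta\in\R^n.
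\end{equation}

Let $\varphi$ be a convex function whose gradient grows at most linearly. Its distributional Hessian $H$ is a measure with values in the positive semi-definite matrices. The integral with respect to $\gamma$ of an expression linear in $H$ is understood as the integral of $\varrho$ against the corresponding measure. If the smooth matrix field $K$ and its first derivatives grow at most exponentially, then
\begin{equation}
\label{eq:ibp}
 \int\tr(K^\top H)\diff\gamma=\E\ip{\nabla\varphi(G)}{\delta K(G)}.
\end{equation}
For vector fields $u,u'$ and a function $g$, put
\[
 (u,u')_H=\int u^\top Hu'\diff\gamma,\qquad
 \norm{u}_H^2=(u,u)_H,\qquad
 \tau(g)=\int g\tr H\diff\gamma.
\]

Call $\varphi$ \emph{regular} if it is smooth, $H$ and all its derivatives are bounded, and $H\ge\lambda I_n$ for some $\lambda>0$. If $\varphi$ is convex and Lipschitz, then
\begin{equation}
\label{eq:regularise}
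 \varphi_\varepsilon(z)=\E\varphi(z+\varepsilon G)+\varepsilon|z|^2/2
\end{equation}
is regular, and $\nabla\varphi_\varepsilon\to\nabla\varphi$ almost everywhere as $\varepsilon\downarrow0$, with a common linear bound. The integrals \eqref{eq:ibp} for $\varphi_\varepsilon$ therefore converge to those for $\varphi$.

We will repeatedly use that $\partial_kH_{ij}$ is symmetric in its three indices. For regular $\varphi$, two integrations by parts give
\begin{equation}
\label{eq:QtrBH}
\begin{split}
 \int Q_B\tr(BH)\diff\gamma
 &=\sum_{i,j,k}\int(Bz)_kB_{ij}\,\partial_jH_{ik}\diff\gamma\\
 &=\sum_{i,j,k}\int H_{ik}\,\partial_j^*\bigl((Bz)_kB_{ij}\bigr)\diff\gamma
 =\norm{Bz}_H^2-\int\tr(BHB)\diff\gamma.
\end{split}
\end{equation}
By \eqref{eq:regularise}, the outer members are also equal for convex Lipschitz $\varphi$.

\begin{dfn}[Deficit]
For a convex function $\varphi$ that is regular or Lipschitz, let $\Delta(\varphi,B)=\inf_{\psi\in\Anti}D(\psi)$, where
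\begin{equation}
\label{eq:D}
 D(\psi)=\norm{Bz+\delta\psi}_H^2-\int Q_B\tr(BH)\diff\gamma
 =\norm{\delta\psi}_H^2+2(\delta\psi,Bz)_H+\int\tr(BHB)\diff\gamma.
\end{equation}
\end{dfn}

Suppose that $V$ takes finitely many values $v_1,\ldots,v_m$, each with positive probability. By Brenier's theorem, there are $b_1,\ldots,b_m\in\R$ such that
\begin{equation}
\label{eq:potential}
 \varphi(z)=\max_i\bigl(\ip{v_i}{z}-b_i\bigr)
\end{equation}
satisfies $\nabla\varphi(G)\sim V$ and $w(V)=\E\ip{\nabla\varphi(G)}{G}$. We call $\varphi$ a potential of $V$.

\begin{prop}[Second variation]
\label{prop:second}
Let $v_1,\ldots,v_m\in\R^n$ be linearly independent and let $\varphi$ be a potential of $V$. There is a smooth function $F$ on a neighbourhood of $0$ such that
\[
 M_V(I_n+sB)\le F(s),\qquad M_V(I_n)=F(0),\qquad F''(0)=-\tfrac14\Delta(\varphi,B).
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:second}]
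Let $\alpha\in\R^n$ and $G_s\sim\N_n(0,I_n+sB)$, and write $b(v_i)=b_i$. In any coupling, $\ip{V}{G_s+s\alpha}\le\varphi(G_s+s\alpha)+b(V)$. The first two claims thus hold for
\[
 F(s)=\E\varphi(G_s+s\alpha)+\E b(V)-s\ip{\E V}{\alpha}.
\]
Let $\Phi(a)=\E\varphi(a+G)$. By the heat equation and \eqref{eq:QtrBH},
\begin{align*}
 4F''(0)
 &=\Bigl(\sum_{i,j}B_{ij}\partial_i\partial_j+2\sum_i\alpha_i\partial_i\Bigr)^2\Phi(0)\\
 &=\int Q_B\tr(BH)\diff\gamma+4(\alpha,Bz)_H+4\norm{\alpha}_H^2
 =\norm{Bz+2\alpha}_H^2-\int\tr(BHB)\diff\gamma.
\end{align*}

Consider the Hilbert space of Borel vector fields with $\norm{u}_H<\infty$, modulo null fields. We claim that the orthogonal complement of $\{\delta\psi:\psi\in\Anti\}$ consists of the constant fields. We have $\varrho\,(\delta\psi)_i=-\sum_k\partial_k(\varrho\psi_{ik})$, and $\varrho\psi$ runs through $\Anti$ when $\psi$ does. Hence $u$ lies in the complement if and only if the locally finite vector measure $Hu$ is curl-free. This is the case for a constant $u=a$, since $Ha=\nabla\ip{a}{\nabla\varphi}$.

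Conversely, if $Hu$ is curl-free, it is the gradient of a locally integrable function $\chi$. The measure $H$ vanishes on the interior of the convex cell where the $i$th term in \eqref{eq:potential} is maximal, so $\chi$ equals a constant $\beta_i$ there. These interiors cover almost all of $\R^n$. By linear independence, there is $a\in\R^n$ with $\ip{a}{v_i}=\beta_i$ for all $i$. Then $\chi=\ip{a}{\nabla\varphi}$ almost everywhere, so $Hu=Ha$ and $\norm{u-a}_H=0$. This proves the claim.

By Pythagoras' theorem,
\[
 \min_\alpha\norm{Bz+2\alpha}_H^2+\inf_{\psi\in\Anti}\norm{Bz+\delta\psi}_H^2=\norm{Bz}_H^2.
\]
For a minimising $\alpha$, Eqs.~\eqref{eq:QtrBH} and~\eqref{eq:D} give $4F''(0)=-\Delta(\varphi,B)$.
\end{proof}

The next result is the main step. Its quantitative part will serve to identify the cases of equality.

\begin{prop}[Positivity of the deficit]
\label{prop:deficit}
If $\varphi$ is convex and Lipschitz, then $\Delta=\Delta(\varphi,B)\ge0$. Moreover, for all $\theta\in\R^n$ and all smooth $f:\R^n\to\R$ with $|\nabla f|\le1$,
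\begin{equation}
\label{eq:stability}
 \bigl|\E\bigl[f(\nabla\varphi(G))\,e_\theta(G)\,Q_B(G-\theta)\bigr]\bigr|
 \le\tau(e_{2\theta})^{1/2}
 \Bigl\{\bigl(\Delta+\tau(Q_B^2)^{1/2}\Delta^{1/2}\bigr)^{1/2}+|\theta|\,\Delta^{1/2}\Bigr\}.
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:deficit}]
Fix $\psi_0\in\Anti$. It suffices to prove both claims with $D(\psi_0)$ in place of $\Delta$. For fixed $\psi_0$, all terms converge under the approximation \eqref{eq:regularise}, so we may assume that $\varphi$ is regular.

For $\psi\in\Anti$, the antisymmetry of $\psi$ removes the third derivatives of $\varphi$ from
\[
 (\delta\psi,Bz)_H=\sum_{i,k}\int\psi_{ik}\,\partial_k(HBz)_i\diff\gamma=\int\tr(\psi^\top HB)\diff\gamma.
\]
With $K=B+\psi$, we obtain
\[
 D(\psi)=\int\tr(K^\top HK)\diff\gamma+\norm{\delta\psi}_H^2-\int\tr(\psi^\top H\psi)\diff\gamma.
\]
Take the sequence $(\psi_j)$ of Lemma~\ref{lem:gauge}, and put $K_j=B+\psi_j$ and $u_j=\delta K_j$ for $j\ge0$. Since $\delta\psi_j\to\delta\psi_0$ in $L^2(\gamma)$, we have $D(\psi_j)\to D(\psi_0)$ and $\norm{u_j}_H\to\norm{u_0}_H$. Therefore
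\begin{equation}
\label{eq:Kj}
 \limsup_{j\to\infty}\int\tr(K_j^\top HK_j)\diff\gamma\le D(\psi_0).
\end{equation}
In particular, $D(\psi_0)\ge0$.

Next, $\tr(BH)=\tr(K_j^\top H)$, and the square of this number is at most $\tr(H)\tr(K_j^\top HK_j)$. By \eqref{eq:D}, \eqref{eq:Kj} and the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:u0}
 \norm{u_0}_H^2\le D(\psi_0)+\tau(Q_B^2)^{1/2}D(\psi_0)^{1/2}.
\end{equation}
Finally, $\delta(e_\theta K_j)=e_\theta(u_j-K_j\theta)$, and the gradient of $f(\nabla\varphi)$ is $H\nabla f(\nabla\varphi)$. By \eqref{eq:deltadelta}, the expectation in \eqref{eq:stability} equals
\[
 \bigl(e_\theta\nabla f(\nabla\varphi),\,u_j-K_j\theta\bigr)_H.
\]
Its absolute value is at most $\tau(e_{2\theta})^{1/2}(\norm{u_j}_H+\norm{K_j\theta}_H)$, while $\norm{K_j\theta}_H^2\le|\theta|^2\int\tr(K_j^\top HK_j)\diff\gamma$. Let $j\to\infty$ and use \eqref{eq:Kj} and~\eqref{eq:u0}.
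\end{proof}

\subsection{Concavity and its cases of equality}
\label{sec:main}

\begin{thm}[Concavity of the maximal covariance]
\label{thm:concave}
Let $\pi\in\Prob_2(\R^d)$, let $C_0,C_1\in\Sdp$ and let $0<t<1$. Then
\[
 M_\pi\bigl((1-t)C_0+tC_1\bigr)\ge(1-t)M_\pi(C_0)+tM_\pi(C_1),
\]
with equality if and only if $x^\top C_0x=x^\top C_1x$ for all $x\in L_\pi$. In particular, $C\mapsto W_2^2(\pi,\N_d(0,C))$ is convex on $\Sdp$, and strictly convex if $\pi$ is not concentrated on an affine hyperplane.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:concave}]
Let $V\sim\pi$, $B=C_1-C_0$ and $C_t=C_0+tB$. The condition for equality is sufficient by Lemma~\ref{lem:basic}(ii).

\emph{Step 1: reductions.}
By Lemma~\ref{lem:basic}(i)--(ii), we may replace $\R^d$ by $L_\pi$. We may then project $V$ onto the orthogonal complement of $\ker C_0\cap\ker C_1$. If the resulting space is $\{0\}$, there is nothing to prove. We can thus assume that $L_\pi=\R^d$ and that $C_t$ is positive definite for $0<t<1$. A linear change of variables makes $C_{1/2}=I_d$. We have to show that $t\mapsto M_\pi(C_t)$ is concave on $[0,1]$, and that it is affine only if $B=0$.

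\emph{Step 2: concavity.}
Choose finitely-valued $V_j$ with $\norm{V_j-V}_2\to0$. Enumerate the $m=m_j$ values of $V_j$, and let $E_j\in\R^m$ be the $i$th canonical unit vector divided by $j\sqrt m$ when $V_j$ takes its $i$th value. Put
\[
 M_j(t)=M_{(V_j,E_j)}(C_t\oplus I_m).
\]
Since $\sqrt m\,|E_j|=1/j$, Lemma~\ref{lem:basic} shows that $M_j$ is continuous and that $M_j(t)\to M_\pi(C_t)$ uniformly on $[0,1]$.

For $0<t<1$, the values of $(C_t^{1/2}V_j,E_j)$ are linearly independent in $\R^{d+m}$. Let $\varphi_{j,t}$ be a potential of this vector, and put
\[
 B_t=C_t^{-1/2}BC_t^{-1/2},\qquad \Delta_j(t)=\Delta(\varphi_{j,t},B_t\oplus0).
\]
By Lemma~\ref{lem:basic}(i) and Proposition~\ref{prop:second}, the function $M_j$ is touched from above at $t$ by a smooth function with second derivative $-\Delta_j(t)/4$ at that point.

It follows that if $\Delta_j\ge\eta$ on an interval, then $M_j(t)+\eta t^2/8$ is concave there. Indeed, otherwise we could subtract $\varepsilon t^2$, for a small $\varepsilon>0$, and an affine function so as to create an interior minimum. The touching function, modified in the same way, would have a local minimum with negative second derivative.

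By Proposition~\ref{prop:deficit}, we can always take $\eta=0$. Hence $M_j$ is concave, and so is its limit.

\emph{Step 3: equality.}
If equality holds for some $t\in(0,1)$, the concave function $t\mapsto M_\pi(C_t)$ is affine. Let $0<\eta<1/2$. If $\Delta_j\ge\eta$ on $[\frac12-\eta,\frac12+\eta]$, Step~2 gives
\[
 M_j(\tfrac12)-\tfrac12\bigl(M_j(\tfrac12-\eta)+M_j(\tfrac12+\eta)\bigr)\ge\eta^3/8,
\]
which is impossible for large $j$. Along a subsequence, we can therefore choose $t_j\to1/2$ with $\Delta_j(t_j)\to0$.

Let $\tilde G\sim\gamma_{d+m}$, and let $U_j$ and $G_j$ consist of the first $d$ coordinates of $\nabla\varphi_{j,t_j}(\tilde G)$ and $\tilde G$, respectively. Then $U_j\sim C_{t_j}^{1/2}V_j$, $G_j\sim\gamma_d$ and $\E\ip{U_j}{G_j}\ge M_j(t_j)-1/j$. Along a further subsequence, $(U_j,G_j)$ converges in distribution, together with its second moments, to a coupling $(V,G)$ of $\pi$ and $\gamma_d$. This coupling is optimal, because $M_j(t_j)\to w(\pi)$.

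We apply \eqref{eq:stability} to $\varphi_{j,t_j}$ and $B_{t_j}\oplus0$, with $\theta\in\R^d\times\{0\}$ and with $f$ depending on the first $d$ coordinates only. For a function $g$ of these coordinates, Eq.~\eqref{eq:ibp} yields
\[
 |\tau(g)|\le\norm{U_j}_2\,\norm{g(G)G-\nabla g(G)}_2+\norm{g(G)}_2/j.
\]
Since $B_{t_j}\to B$, both values of $\tau$ in \eqref{eq:stability} stay bounded. The right-hand side of \eqref{eq:stability} thus tends to zero. By uniform integrability,
\begin{equation}
\label{eq:null}
 \E\bigl[f(V)\,e_\theta(G)\,Q_B(G-\theta)\bigr]=0,
 \qquad f\in C_c^\infty(\R^d),\ \theta\in\R^d.
\end{equation}
Lemma~\ref{lem:rigid} now gives $B=0$. The last assertion of the theorem follows from \eqref{eq:WM}.
\end{proof}

The inequality has a dual form, in which $\pi$ no longer appears.

\begin{cor}[Averages of dependent Gaussian vectors]
\label{cor:cx}
Let $G_i\sim\N_d(0,C_i)$, for $i=1,\ldots,k$, have an arbitrary joint distribution. Let $t_i\ge0$ with $\sum_it_i=1$, and let $G\sim\N_d(0,\sum_it_iC_i)$. Then $\E f(\sum_it_iG_i)\le\E f(G)$ for every convex $f:\R^d\to\R$.
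\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:cx}]
By monotone convergence, we may assume that $f$ is Lipschitz. Let $V$ be a measurable subgradient of $f$ at $\sum_it_iG_i$, and let $f^*$ be the convex conjugate of $f$. Then
\[
 \E f\Bigl(\sum_it_iG_i\Bigr)+\E f^*(V)=\sum_it_i\E\ip{V}{G_i}
 \le M_V\Bigl(\sum_it_iC_i\Bigr)\le\E f(G)+\E f^*(V),
\]
by Theorem~\ref{thm:concave} and Fenchel's inequality. All terms are finite.
\end{proof}

\begin{rmk}[Nearest Gaussian distribution]
The Gaussian distribution nearest to $\pi$ in $W_2$, studied in \cite{WangWei}, is unique for every $\pi\in\Prob_2(\R^d)$. Indeed, its mean is that of $\pi$, and by \eqref{eq:WM} and Lemma~\ref{lem:basic}(ii) its covariance matrix has range in $L_\pi$. On such matrices, the objective function is coercive and strictly convex.
\end{rmk}

\subsection{Additional lemmas}
\label{sec:lemmas}

In the first two lemmas, $\varphi$ is regular, with $H\ge\lambda I_n$. For a field $\psi$ of antisymmetric matrices, the field $\Omega=H\psi+\psi H$ is antisymmetric too. Put
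\[
 (P\psi)_{ikl}=\partial_i\Omega_{kl}+\partial_k\Omega_{li}+\partial_l\Omega_{ik},
 \qquad |P\psi|^2=\sum_{i<k<l}(P\psi)_{ikl}^2.
\]
Thus $P\psi$ is the exterior derivative of the 2-form $\Omega$. It is zero if $n\le2$.

\begin{lem}[Bochner inequality]
\label{lem:Bochner}
For all $\psi\in\Anti$,
\[
 \int\tr(\psi^\top H\psi)\diff\gamma\le\norm{\delta\psi}_H^2+\frac1{6\lambda}\int|P\psi|^2\diff\gamma.
\]
\end{lem}

\begin{proof}
Summing over repeated indices, we have
\begin{align*}
 \norm{\delta\psi}_H^2
 &=\int\psi_{ik}\,\partial_k\bigl(H_{ij}\,\partial_l^*\psi_{jl}\bigr)\diff\gamma
 =\int\psi_{ik}H_{ij}\bigl(\psi_{jk}+\partial_l^*\partial_k\psi_{jl}\bigr)\diff\gamma\\
 &=\int\tr(\psi^\top H\psi)\diff\gamma+\int H_{ij}\,\partial_l\psi_{ik}\,\partial_k\psi_{jl}\diff\gamma.
\end{align*}
The derivatives of $H$ drop out because $\psi_{ik}\,\partial_kH_{ij}=0$ in the second step and $\partial_lH_{ij}\,\partial_k\psi_{jl}=0$ in the third one. It remains to show that the last integrand is at least $-|P\psi|^2/(6\lambda)$ at every point.

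Both expressions are invariant under orthogonal changes of coordinates. We may thus assume that, at the given point, $H$ is diagonal with entries $h_1,\ldots,h_n$. The integrand is then $\sum_{i,k,l}h_i\,\partial_l\psi_{ik}\,\partial_k\psi_{il}$. Terms with $k=l$ are non-negative, and terms with $i\in\{k,l\}$ vanish. We group the remaining terms according to the set $\{i,k,l\}$ and consider, say, $\{1,2,3\}$. With
\[
 a=\partial_1\psi_{23},\qquad b=\partial_2\psi_{31},\qquad c=\partial_3\psi_{12},
\]
this set contributes $-2R$, where $R=h_1bc+h_2ca+h_3ab$. In $(P\psi)_{123}$, the terms containing a derivative of $H$ cancel in pairs; for instance, $\partial_1H_{2j}\,\psi_{j3}+\psi_{3j}\,\partial_2H_{j1}=0$. What is left is
\[
 \ell:=(P\psi)_{123}=h_1(b+c)+h_2(c+a)+h_3(a+b).
\]
Let $h=h_1+h_2+h_3$. Adding the same number $x$ to $a$, $b$ and $c$ turns $\ell$ into $\ell+2hx$ and $R$ into $R+\ell x+hx^2$, and so leaves $\ell^2-4hR$ unchanged. Subtracting the median of $a,b,c$ makes $R\le0$. Hence $\ell^2-4hR\ge0$, and $-2R\ge-\ell^2/(2h)\ge-\ell^2/(6\lambda)$. Sum over all triples.
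\end{proof}

The error term in Lemma~\ref{lem:Bochner} can be removed by changing $\psi$ without changing $\delta\psi$.

\begin{lem}
\label{lem:gauge}
For every $\psi_0\in\Anti$, there are $\psi_1,\psi_2,\ldots\in\Anti$ such that $\delta\psi_j\to\delta\psi_0$ in $L^2(\gamma)$ and
\[
 \limsup_{j\to\infty}\int\tr(\psi_j^\top H\psi_j)\diff\gamma\le\norm{\delta\psi_0}_H^2.
\]
\end{lem}

\begin{proof}
Equip the antisymmetric matrix fields in $L^2(\gamma)$ with the inner product $\int\tr(\psi^\top H\psi')\diff\gamma$, whose norm is equivalent to the usual one. The fields with $\delta\psi'=0$ in the sense of distributions form a closed subspace. Let $\psi$ be the projection of $\psi_0$ onto its orthogonal complement. Then $\delta\psi=\delta\psi_0$.

If $\zeta_{ikl}$ is smooth, compactly supported and antisymmetric in its three indices, the field $\psi'_{ik}=\sum_l\partial_l^*\zeta_{ikl}$ satisfies $\delta\psi'=0$. With $\Omega=H\psi+\psi H$, it follows that
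\[
 0=2\int\tr(\psi^\top H\psi')\diff\gamma
 =-\sum_{i,k,l}\int\Omega_{ik}\,\partial_l(\varrho\,\zeta_{ikl})\diff z.
\]
This means that $P\psi=0$ in the sense of distributions.

Let $\chi\in C_c^\infty(\R^n)$ equal one near the origin, and put $\chi_j(z)=\chi(z/j)$. Since $|\nabla\chi_j|=O(1/j)$ and $H$ is bounded, we have $\delta(\chi_j\psi)\to\delta\psi_0$ and $P(\chi_j\psi)\to0$ in $L^2(\gamma)$. We now use Friedrichs' lemma \cite{Friedrichs}: if $A$ is a first-order differential operator with smooth coefficients, and if $g$ and $Ag$ are square-integrable with compact support, then the standard mollifications $g_\varepsilon$ satisfy $Ag_\varepsilon\to Ag$ in $L^2$. Applied to both $\delta$ and $P$, it provides mollifications $\psi_j\in\Anti$ of $\chi_j\psi$ such that $\delta\psi_j\to\delta\psi_0$ and $P\psi_j\to0$ in $L^2(\gamma)$. Apply Lemma~\ref{lem:Bochner} to $\psi_j$.
\end{proof}

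The proof of the last lemma is a Gaussian version of Holmgren's uniqueness argument.

\begin{lem}[Rigidity]
\label{lem:rigid}
Let $(V,G)$ be an optimal coupling of $\pi\in\Prob_2(\R^d)$ and $\gamma_d$. If a symmetric matrix $B$ satisfies \eqref{eq:null}, then $x^\top Bx=0$ for all $x\in L_\pi$.
\end{lem}

\begin{proof}
Let $(v_0,z_0)$ and $(v_1,z_1)$ be points of the support of $(V,G)$, and put $x=v_0-v_1$. By continuity and polarisation, it suffices to show that $x^\top Bx=0$ for such $x$. Suppose otherwise. Choose $s\in\R$ such that $C=I_d+sB$ is positive definite and $x^\top Cx<|x|^2$. Then choose $0<\varepsilon<|x|$ so small that
\begin{equation}
\label{eq:eps}
 \kappa:=(x^\top Cx)^{1/2}+\varepsilon\norm{C}_{\mathrm{op}}^{1/2}<|x|-\varepsilon.
\end{equation}
Let $f:\R^d\to[0,1]$ be smooth, positive at $v_1$, and zero outside the ball of radius $\varepsilon$ around $v_1$. The function $g(z)=\E[f(V)\mid G=z]$ takes values in $[0,1]$ and is not almost everywhere zero. The support of an optimal coupling is monotone, so $\ip{v_0-V}{G}\le\ip{v_0-V}{z_0}$ almost surely. Hence, for some constant $c$, the function $g$ vanishes almost everywhere outside
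\[
 \Lambda=\{z:\ip{x}{z}\le c+\varepsilon|z|\}.
\]

Eq.~\eqref{eq:null} says that the operator $\sum_{i,j}B_{ij}\partial_i\partial_j$ annihilates $g*\varrho$. As the Fourier transform of $\varrho$ has no zeros, this operator annihilates $g$ in the sense of distributions. By the heat equation along the segment from $I_d$ to $C$,
\begin{equation}
\label{eq:same}
 \E g(\theta+G)=\E g(\theta+C^{1/2}G),\qquad\theta\in\R^d.
\end{equation}
Take $\theta=tx/|x|$ and let $t\to\infty$. The left-hand side equals $e^{-t^2/2}\,\E[g(G)e_\theta(G)]$, which is at least $\exp(-t^2/2-O(t))$ by Jensen's inequality. On the other hand, $\theta+C^{1/2}G\in\Lambda$ implies
\[
 \varepsilon|C^{1/2}G|-\ip{x}{C^{1/2}G}\ge(|x|-\varepsilon)t-c.
\]
The random variable on the left is a $\kappa$-Lipschitz function of $G$. By Gaussian concentration, the right-hand side of \eqref{eq:same} is at most $\exp\bigl(-(|x|-\varepsilon)^2t^2/(2\kappa^2)+O(t)\bigr)$. In view of \eqref{eq:eps}, the two bounds are incompatible.
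\end{proof}

\section{Maximal dependence}
\label{sec:max}

We first consider the Gaussian reference distribution with arbitrary margins (Section~\ref{sec:arbitrary}) and then both coefficients with Gaussian margins (Section~\ref{sec:Gauss}). Examples follow in Section~\ref{sec:ex}.

\subsection{Arbitrary margins}
\label{sec:arbitrary}

As in \cite{DKG}, we allow any number of vectors.

\begin{thm}[Pythagorean inequality]
\label{thm:pyth}
For $i=1,\ldots,k$, let $X_i$ have a non-degenerate law $\mu_i\in\Prob_2(\R^{d_i})$, and put $w_i=w(\mu_i)$. Let $d=\sum_id_i$. Whatever the joint law $\pi$ of $(X_1,\ldots,X_k)$, we have $w(\pi)^2\ge\sum_iw_i^2$. Equivalently,
\[
 W_2^2(\pi,\gamma_d)-\sum_{i=1}^kW_2^2(\mu_i,\gamma_{d_i})
 \le2\Biggl\{\sum_{i=1}^kw_i-\Bigl(\sum_{i=1}^kw_i^2\Bigr)^{1/2}\Biggr\}.
\]
Equality holds if and only if there are linear isometries $O_i$ from $L_{\mu_1}$ onto $L_{\mu_i}$ such that, almost surely,
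\begin{equation}
\label{eq:similar}
 X_i-\E X_i=\frac{w_i}{w_1}\,O_i(X_1-\E X_1),\qquad i=1,\ldots,k.
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:pyth}]
Let $\bar w=(\sum_iw_i^2)^{1/2}$ and $t_i=w_i^2/\bar w^2$. Let $C_i$ be the orthogonal projection onto the $i$th block of coordinates, divided by $t_i$. Then $\sum_it_iC_i=I_d$, while Lemma~\ref{lem:basic} gives $M_\pi(C_i)=w_i/\sqrt{t_i}=\bar w$ for each $i$. By Theorem~\ref{thm:concave},
\[
 w(\pi)=M_\pi\Bigl(\sum_it_iC_i\Bigr)\ge\sum_it_iM_\pi(C_i)=\bar w.
\]
The second form of the inequality follows from \eqref{eq:WM}.

By the same theorem, equality holds if and only if the quadratic forms of $C_1,\ldots,C_k$ agree on $L_\pi$. This means that $|x_i|/w_i$ does not depend on $i$ for $x=(x_1,\ldots,x_k)\in L_\pi$. The map $x\mapsto x_i$ sends $L_\pi$ onto $L_{\mu_i}$. The condition therefore holds if and only if $x_i=(w_i/w_1)O_ix_1$ on $L_\pi$ for linear isometries $O_i$ as stated. As $L_\pi$ is the smallest subspace containing the centred vector almost surely, this is \eqref{eq:similar}.
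\end{proof}

Call two distributions \emph{similar} if, after centring, one is the image of the other under a positive multiple of a linear isometry between their linear spans. By Lemma~\ref{lem:basic}, the multiple is the ratio of the values of $w$. Put
\[
 h(a,b)=a+b-\sqrt{a^2+b^2},\qquad a,b\ge0.
\]
The next corollary is immediate from Theorem~\ref{thm:pyth} and the fact that $S_1$ is attained.

\begin{cor}[Normalisation of $\tilde\dep_1$]
\label{cor:D1}
For non-degenerate $\mu\in\Prob_2(\R^p)$ and $\nu\in\Prob_2(\R^q)$, we have $S_1\le2h(w(\mu),w(\nu))$, with equality if and only if $\mu$ and $\nu$ are similar. In particular, if $(X,Y)\sim\pi\in\Gamma(\mu,\mu)$, then
\[
 \tilde\dep_1(\pi)=\frac{2w(\mu)-w(\pi)}{(2-\sqrt2)\,w(\mu)},
\]
and $\tilde\dep_1(\pi)=1$ if and only if $Y$ is almost surely the image of $X$ under a fixed Euclidean isometry.
\end{cor}

\subsection{Gaussian margins}
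\label{sec:Gauss}

Let $\mu=\N_p(0,\Sigma_1)$ and $\nu=\N_q(0,\Sigma_2)$, with $\Sigma_1$ and $\Sigma_2$ non-zero. For $i\in\{1,2\}$, write $\Sigma_i=U_i\Lambda_iU_i^\top$, where $U_i$ is orthogonal and $\Lambda_i$ is diagonal with entries $\lambda_{1,i}\ge\lambda_{2,i}\ge\cdots$. We pad the shorter list of eigenvalues with zeros to length $p\vee q$. With $\Pi$ the upper left $p\times q$ block of $I_d$, put
\begin{equation}
\label{eq:Sigmam}
 \Sigma_m=\begin{bmatrix}\Sigma_1&\Psi_m\\\Psi_m^\top&\Sigma_2\end{bmatrix},
 \qquad\Psi_m=U_1\Lambda_1^{1/2}\Pi\Lambda_2^{1/2}U_2^\top.
\end{equation}
This matrix depends on the choice of the eigenvectors.

Let $\SG_r$ be the supremum of $T_r$ over the Gaussian members of $\Gamma(\mu,\nu)$. By \cite[Propositions~3.9 and~3.10]{MS}, it is attained at $\N_d(0,\Sigma_m)$ and equals
\begin{equation}
\label{eq:SG}
 \SG_r=2\sum_{j=1}^{p\vee q}h(a_j,b_j),
 \qquad a_j=\lambda_{j,1}^{r/2},\quad b_j=\lambda_{j,2}^{r/2}.
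\end{equation}
For a coupling $\pi=\N_d(0,\Sigma)$, the quasi-Gaussian coefficient of \cite{MS} is $\dep_r(\Sigma)=T_r(\pi)/\SG_r$. The question raised after Definition~3.2 there is whether $S_r=\SG_r$.

\begin{thm}[Gaussian versus arbitrary couplings]
\label{thm:Gauss}
In this setting, the following statements hold for $r\in\{1,2\}$.
\begin{enumerate}[(i)]
\item We have
\[
 \SG_r\le S_r\le2h\Bigl(\sum_ja_j,\sum_jb_j\Bigr)\le(p\vee q)\,\SG_r.
\]
\item If $\lambda_{j,2}=c\lambda_{j,1}$ for all $j$ and some $c>0$, then $S_r=\SG_r$. The maximisers of $T_r$ on $\Gamma(\mu,\nu)$ are then exactly the distributions $\N_d(0,\Sigma_m)$, for all choices of eigenvectors in \eqref{eq:Sigmam}.
\item If $\Sigma_1$ is replaced by $t\Sigma_1$ and $t\to\infty$, then
\[
 S_r\to2\sum_{j=1}^qb_j,\qquad \SG_r\to2\sum_{j\le\rank\Sigma_1}b_j.
\]
\item For all $p$ and $q$, the supremum of $S_r/\SG_r$ over positive definite $\Sigma_1$ and $\Sigma_2$ equals $p\vee q$. In particular, $S_r=\SG_r$ for all such matrices if and only if $p=q=1$.
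\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:Gauss}]
Let $\Sigma_0=\Sigma_1\oplus\Sigma_2$ and $V\sim\pi\in\Gamma(\mu,\nu)$. By \eqref{eq:WM} and Lemma~\ref{lem:basic},
\[
 T_2(\pi)=2\bigl(\tr\Sigma_1+\tr\Sigma_2-w(\Sigma_0^{1/2}V)\bigr).
\]
This is the value of $T_1$ at the law of $\Sigma_0^{1/2}V$, whose margins are Gaussian with covariance matrices $\Sigma_1^2$ and $\Sigma_2^2$. The map $V\mapsto\Sigma_0^{1/2}V$ induces a bijection between the two sets of couplings. It preserves Gaussianity and matches the matrices of the form \eqref{eq:Sigmam}. It is thus enough to treat $r=1$.

(i) The first inequality is trivial. The second one is Corollary~\ref{cor:D1}, since $w(\mu)=\sum_ja_j$ and $w(\nu)=\sum_jb_j$. The function $h$ is non-negative, homogeneous of degree one, and non-decreasing in each argument. Hence
\[
 h\Bigl(\sum_ja_j,\sum_jb_j\Bigr)\le(p\vee q)\,h(a_1,b_1)\le(p\vee q)\sum_jh(a_j,b_j).
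\]

(ii) By homogeneity, $h(\sum_ja_j,\sum_jb_j)=\sum_jh(a_j,b_j)$, so that $S_1=\SG_1$ by (i). Every $\N_d(0,\Sigma_m)$ is therefore a maximiser. Conversely, by Theorem~\ref{thm:pyth}, any maximiser is the law of $(X,\sqrt c\,OX)$ for an isometry $O$ between the ranges of $\Sigma_1$ and $\Sigma_2$. Since $cO\Sigma_1O^\top=\Sigma_2$, this isometry sends an ordered orthonormal eigenbasis of the first range to one of the second range. Completing these bases to $U_1$ and $U_2$ gives $\sqrt c\,\Sigma_1O^\top=\Psi_m$.

(iii) The limit of $\SG_1$ follows from \eqref{eq:SG}, and $S_1\le2\sum_jb_j$ follows from (i). For the lower bound, we make $Y$ a function of $X$; the effect is the one behind the convergence of Brenier maps to Knothe's rearrangement \cite{CGS}. Restricting to the range of $\Sigma_1$, we may assume that $a_p>0$. Let $\xi\sim\gamma_p$. As $\gamma_p$ has no atoms, there is a Borel map $f$ with $f(\xi)\sim\nu$. Put
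\[
 V_t=\bigl(\sqrt t\,\Sigma_1^{1/2}\xi,\ f(\xi)\bigr).
\]
Given $\varepsilon>0$, choose a Lipschitz map $f_0$, with constant $L$ say, such that $\norm{f(\xi)-f_0(\xi)}_2\le\varepsilon$. Let $(G_1,G_2)\sim\gamma_p\otimes\gamma_q$ be coupled with $\xi$ in any way, and put $y=\norm{\xi-G_1}_2$. Then
\[
 \E\ip{\Sigma_1^{1/2}\xi}{G_1}=\sum_ja_j-\tfrac12\norm{\Sigma_1^{1/4}(\xi-G_1)}_2^2\le\sum_ja_j-\tfrac12a_py^2.
\]
Since $\E\ip{f_0(G_1)}{G_2}=0$, we also have $\E\ip{f(\xi)}{G_2}\le\sqrt q\,(\varepsilon+Ly)$. Maximising over $y$ gives
\[
 w(V_t)\le\sqrt t\sum_ja_j+\sqrt q\,\varepsilon+\frac{qL^2}{2a_p\sqrt t}.
\]
By \eqref{eq:WM}, $\liminf_{t\to\infty}S_1\ge2\sum_jb_j-2\sqrt q\,\varepsilon$. Let $\varepsilon\downarrow0$.

(iv) By symmetry, assume that $p\le q$. Apply (iii) with $\Sigma_1$ of rank one and $\Sigma_2=I_q$ to find $S_1/\SG_1\to q$. Every coupling of $\mu$ and $\nu$ is the law of $(\Sigma_1^{1/2}\xi,\Sigma_2^{1/2}\xi')$ for some coupling $(\xi,\xi')$ of $\gamma_p$ and $\gamma_q$. By Lemma~\ref{lem:basic}(iii), $S_1$ is therefore continuous in $(\Sigma_1,\Sigma_2)$, and so is $\SG_1$ by \eqref{eq:SG}. Ratios arbitrarily close to $q$ thus occur for positive definite matrices as well. The upper bound is (i).
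\end{proof}

For a Gaussian joint law $\pi=\N_d(0,\Sigma)$, the theorem compares the two families of coefficients:
\[
 \frac{\dep_r(\Sigma)}{p\vee q}\le\tilde\dep_r(\pi)\le\dep_r(\Sigma).
\]
Both bounds are sharp, and the upper one is an equality if the marginal spectra are proportional.

\subsection{Examples}
\label{sec:ex}

\begin{ex}[Correlation matrices]
Scaling all variables to unit variance does not close the gap. Let $\Sigma_1$ be the $p\times p$ matrix of ones and let $\Sigma_2=I_q$. The only non-zero eigenvalue of $\Sigma_1$ is $p$. By Lemma~\ref{lem:basic}, $S_r$ depends only on the non-zero eigenvalues, so Theorem~\ref{thm:Gauss}(iii) gives $S_r/\SG_r\to q$ as $p\to\infty$.
\end{ex}

\begin{ex}[Standard Gaussian margins]
\label{ex:standard}
Let $\mu=\gamma_p$ and $\nu=\gamma_q$ with $p\le q$, so that $T_1=T_2$ and $\SG_r=(4-2\sqrt2)p$. If $p=q$, then $S_r=\SG_r$, and the maximisers are the laws of $(X,OX)$ with $O$ orthogonal.

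If $p<q$, we can only show that $S_r\le1.063\,\SG_r$. Given any coupling $(X,Y)$, let $G_1=\rho X+(1-\rho^2)^{1/2}Z$, with $0<\rho<1$ and with $Z\sim\gamma_p$ independent of $(X,Y)$. Conditionally on $G_1$, couple $Y$ optimally with $G_2\sim\gamma_q$. Then $(G_1,G_2)\sim\gamma_d$. Talagrand's inequality \cite{Talagrand} states that $W_2^2(\,\cdot\,,\gamma_q)$ is at most twice the relative entropy with respect to $\gamma_q$. With $I$ denoting mutual information, it gives
\[
 \E|Y-G_2|^2\le2I(Y;G_1)\le2I(X;G_1)=-p\log(1-\rho^2).
\]
Hence $S_r\le p\{2(1-\rho)-\log(1-\rho^2)\}$. For $\rho=(\sqrt5-1)/2$, this is less than $1.2452\,p$.
\end{ex}

\begin{ex}[A non-Gaussian reference distribution]
\label{ex:four}
Corollary~\ref{cor:D1} has no analogue for $\tilde\dep_2$ with arbitrary equal margins, even on the real line. Let $\mu=\nu$ be uniform on $\{-4,-2,2,3\}$. The only isometric coupling is the diagonal one. We compare it with the countermonotone coupling through the largest value of $\E\ip{V}{Z}$ over $Z\sim\mu\otimes\mu$.

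For $V=(X,X)$, it is optimal to couple $X$ comonotonically with $Z_1+Z_2$. The sixteen sorted values of $Z_1+Z_2$, taken in groups of four, add up to $-24$, $-6$, $2$ and $20$. The maximum is thus $(96+12+4+60)/16=172/16$.

The countermonotone vector $V$ is uniform on $(-4,3)$, $(3,-4)$, $(-2,2)$ and $(2,-2)$. Let $b$ equal $6$ at the first two points and $0$ at the other two. Then $\ip{V}{Z}\le b(V)+\varphi(Z)$, where
\[
 \varphi(z)=\max\{-4z_1+3z_2-6,\ 3z_1-4z_2-6,\ 2|z_1-z_2|\}.
\]
On the support of $Z$, this symmetric function vanishes if $z_1=z_2$ and takes the values $4,16,19,8,11,2$ at the six points with $z_1<z_2$. Hence $\E\ip{V}{Z}\le3+120/16=168/16$. Both couplings have the same value of $\E|V|^2$, so the countermonotone one is strictly farther from $\mu\otimes\mu$ than the diagonal one.
\end{ex}

\section{Discussion}
\label{sec:disc}

We have shown that the squared Wasserstein distance to a centred Gaussian distribution is convex in the covariance matrix, with no assumption on the other distribution beyond finite second moments. This determines the normalisation of $\tilde\dep_1$ and all its maximisers whenever the margins are similar. For Gaussian margins, it applies to $\tilde\dep_2$ as well. In general, restricting the supremum to Gaussian couplings can change its value, and Theorem~\ref{thm:Gauss} gives the exact worst case.

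We have not determined the set of all pairs of spectra for which $S_r=\SG_r$. Proportionality is sufficient, but we do not claim that it is necessary. In particular, for standard Gaussian margins of different dimensions, Example~\ref{ex:standard} leaves a gap of $6.3\%$. We also do not know the maximisers in the cases where Gaussian couplings fail to be optimal.

For $\tilde\dep_2$ with equal non-Gaussian margins, the diagonal coupling is maximal for the uniform distribution on an interval \cite{Ansari}, but not in Example~\ref{ex:four}. It would be interesting to know whether it is maximal for all log-concave margins.

\end{document}
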